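\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\zb}{{\bar z}}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\par\medskip}

\begin{document}

\title{A short proof of the integrability of Jacobi fields along
harmonic $2$-spheres in ${\bf C}P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of L.~Lemaire and J.C.~Wood that
harmonic maps from $S^2$ to $\CP^2$, branched or not, have only integrable
Jacobi fields. We write the second variation of the energy as a difference
of two non-negative terms, and show by counting polynomials that the equations
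for a rational plane curve and its dual have surjective differential.
This surjectivity forces a Jacobi field to come from a polynomial
deformation, and it also integrates that deformation.
\end{abstract}

\section{Introduction}

Let $\varphi:M\to N$ be a smooth map of closed Riemannian manifolds, with
energy
$$
E(\varphi)={\textstyle\frac12}\int_M|d\varphi|^2 .
$$
The critical points of $E$ are the \emph{harmonic} maps. At such a point,
the \emph{Hessian} $H_\varphi$ is the symmetric bilinear form on vector
fields along $\varphi$ such that
$$
H_\varphi(v,v)=\frac{d^2}{dt^2}E(\varphi_t)\Big|_{t=0}
$$
whenever $\varphi_t$ is a smooth variation of $\varphi$ with initial
velocity $v$. The \emph{Jacobi fields} are those $v$ with
$H_\varphi(v,\cdot)=0$.

\begin{defn}
A Jacobi field is \emph{integrable} if it is the initial velocity of a
smooth variation consisting of harmonic maps.
\end{defn}

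Our purpose is to give a simpler proof of the following result of
L.~Lemaire and J.C.~Wood \cite[Theorem 1.3]{LW2}, in which $\CP^2$ carries
the Fubini--Study metric.

\begin{thm}\label{thm:main}
If $\varphi:S^2\to\CP^2$ is harmonic, then all Jacobi fields along
$\varphi$ are integrable.
\end{thm}

In \cite{LW2}, a Jacobi field is carried by the Gauss transform to a field
along a holomorphic curve, defined away from the ramification points. That
field is shown to be holomorphic by means of quadratic and cubic
differentials, to extend over the missing points, and to be tangent to the
space of curves of fixed degree and ramification. The argument is completed
by two earlier theorems: that this space is a manifold (T.A.~Crawford
\cite{Cr}), and that the Gauss transform is smooth on it \cite{LW1}.

The present proof uses none of these steps. Every field in it is smooth on
the whole sphere from the outset, and neither the Jacobi operator nor the
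curvature tensor is written down. The one substantial result that we quote
on harmonic maps is the classification of J.~Eells and J.C.~Wood \cite{EW},
which is also the starting point of \cite{LW2}. Beyond this we need
A.~Lichnerowicz's formula for the energy \cite{Li}, the Hodge decomposition
for a line bundle on $S^2$, and the implicit function theorem in finite
dimensions.

\vspace{3mm}

The ingredients have the following antecedents.
\begin{enumerate}
\item[a)] The use of Lichnerowicz's formula to show that Jacobi fields along
\emph{holomorphic} maps are holomorphic is standard, see
\cite[Proposition 4.1]{LW2}; integrability for maps from $S^2$ to $S^2$ is
due to R.~Gulliver and B.~White \cite{GW}. Our proof adapts this argument to
a Hessian which is indefinite.

\item[b)] The pair formed by a plane curve and its dual is the twistor lift
of $\varphi$ to the flag manifold, see \cite{EW,ES}. For full maps into
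$S^4$, Jacobi fields were lifted to the twistor space in \cite{LW3}, by
working first away from the branch points.

\item[c)] The closest work on the second variation is that of S.~Montiel and
F.~Urbano \cite{MU}, who found the nullity for the area of \emph{immersed}
minimal spheres in $\CP^2$, and its development by G.~Ball and J.~Madnick
\cite{BM} for branched surfaces in $S^{2n}$. The latter authors use
identities involving a difference of two squares, and remove one square by
solving a $\partial$- or $\bar\partial$-equation; they obtain bounds on the
index and nullity. Our Steps 1 and 2 are in the same spirit.

\item[d)] Our Step 3 is an infinitesimal counterpart of Crawford's theorem.
For embedded rational contact curves in a contact threefold, smoothness of
the space of deformations is due to R.L.~Bryant \cite{Br}. We prove Step 3
directly, allowing arbitrary branching.
\end{enumerate}
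The point of this paper is that Step 3 does two jobs: besides integrating
polynomial deformations, it shows that every Jacobi field comes from one.

Section 2 sets up dual curves and a formula for the energy. In Section 3 we
deduce the theorem from three steps, which are proved in Section 5 after
holomorphic maps have been dealt with in Section 4. Section 6 recovers the
nullity.

\section{Dual curves}

Rescaling the metric of $\CP^2$ changes neither the harmonic maps nor their
Jacobi fields, so we take the holomorphic sectional curvature to be $4$.
On $\C^3$, the products $A\cdot B$ and $A\times B$ are complex
\emph{bilinear}, and $|A|^2=A\cdot\bar A$; orthogonality always refers to
the Hermitian product. The component of $B$ orthogonal to $A$ has length
$|A\times B|/|A|$, and
\begin{equation}\label{eq:triple}
A\times(B\times C)=(A\cdot C)B-(A\cdot B)C .
\end{equation}

Write $S^2=\C\cup\{\infty\}$, with coordinate $z=x+iy$; integrals are taken
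with respect to $dx\,dy$. Let $\Gamma_k$ be the space of smooth sections of
${\mathcal O}(k)$, that is, of smooth functions $s:\C\to\C$ such that
$z^{-k}s$ extends smoothly over $\infty$. The holomorphic sections form the
space $P_k$ of polynomials of degree at most $k$, and the holomorphic
${\mathcal O}(k)$-valued $1$-forms are the $q\,dz$ with $q\in P_{k-2}$.
A prime denotes the derivative of a polynomial.

If $F\in\Gamma_k^3$ is nowhere zero (this always includes the point
$\infty$), it defines a map $[F]:S^2\to\CP^2$ of degree $k$, and
Lichnerowicz's formula \cite{Li} reads
\begin{equation}\label{eq:Lich}
E([F])=\pi k+2\int\frac{|F\times F_\zb|^2}{|F|^4}\,.
\end{equation}
We shall use the Hodge decomposition \cite[Chapter 1, \S2]{GH} in the
following form.
\begin{enumerate}
\item[(H)] \emph{Let $L$ be a Hermitian holomorphic line bundle on $S^2$,
and $\nabla'$ the $(1,0)$-part of its Chern connection. Every smooth
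$L$-valued $(1,0)$-form is the sum of a holomorphic one and of\/ $\nabla'w$,
for some smooth section $w$ of $L$.}
\end{enumerate}

\begin{defn}
Let $k,l\ge1$ and $n=k+l$. A \emph{flag} is a pair of nowhere zero sections
$F\in\Gamma_k^3$, $G\in\Gamma_l^3$ with $F\cdot G=0$. It is a \emph{dual
pair} if, in addition, $F$ and $G$ are polynomial and $F'\cdot G=0$
(equivalently, $F\cdot G'=0$).
\end{defn}

For a flag, $F$ and $\bar G$ are orthogonal. The line orthogonal to both
defines a smooth map
$$
\varphi=[\bar F\times G]:S^2\to\CP^2,
$$
which we call the \emph{associated map}. Note that
$\rho=|F|^{-2}|G|^{-2}$ defines a Hermitian metric $\rho|w|^2$ on
${\mathcal O}(n)$. Also, because $F\cdot G=0$, the expression
$G\cdot F_z\,dz$ is a smooth ${\mathcal O}(n)$-valued form on all of $S^2$.

\begin{prop}[Eells and Wood]\label{prop:EW}
A harmonic map $\varphi:S^2\to\CP^2$ which is neither holomorphic nor
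antiholomorphic is associated to a dual pair.
\end{prop}

Indeed, the classification in \cite{EW} provides a holomorphic curve $[F]$,
not contained in a projective line, such that $\varphi$ is the orthogonal
complement of $F$ in the span of $F$ and $F'$ wherever these are
independent. For $G$, take $F\times F'$ divided by the highest common factor
of its components. It is not constant, since $[F]$ lies in no line.

\begin{lem}\label{lem:energy}
The map $\varphi$ associated to any flag $(F,G)$ has energy
\begin{equation}\label{eq:energy}
E(\varphi)=\pi n+2\int\Bigl\{\frac{|F\times F_\zb|^2}{|F|^4}
+\frac{|G\times G_\zb|^2}{|G|^4}
-\rho\,|G\cdot F_\zb|^2-\rho\,|G\cdot F_z|^2\Bigr\}.
\end{equation}
\end{lem}

\begin{pf}
Let $e_1,e_2,e_3$ be the unitary frame on $\C$ obtained by normalizing $F$,
$\bar F\times G$, $\bar G$. Put $\omega_{ij}=\bar e_i\cdot de_j$. Then
$|\omega_{ij}|=|\omega_{ji}|$ and
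$|d[e_j]|^2=\sum_{i\ne j}|\omega_{ij}|^2$. Since conjugation is an isometry
of $\CP^2$, this gives
$$
|d\varphi|^2=|d[F]|^2+|d[G]|^2-2|\omega_{31}|^2,
$$
where
$|\omega_{31}|^2=\rho\,|G\cdot dF|^2
=2\rho\,(|G\cdot F_\zb|^2+|G\cdot F_z|^2)$.
Integrate, and apply (\ref{eq:Lich}) to $F$ and to $G$.
\end{pf}

Given a flag $(F,G)$, call $\xi=(U,W)\in\Gamma_k^3\times\Gamma_l^3$
\emph{admissible} if
$$
G\cdot U+F\cdot W=0 .
$$
The admissible pairs are exactly the initial velocities of variations
through flags: for small $t$ we may take
$$
F_t=F+tU,\qquad G_t=G+tW-t^2(U\cdot W)\,\bar F_t/|F_t|^2 .
$$
Let $v(\xi)$ be the initial velocity of the associated maps. It is
represented by $\bar U\times G+\bar F\times W$ modulo $\bar F\times G$, so
it depends only on $\xi$, and is real-linear in $\xi$.

\emph{Every vector field $v$ along $\varphi$ is of the form $v(\xi)$.}
To see this, regard $v$ as a field of linear maps
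$\varphi\to\varphi^\perp$, extend it by zero on $\varphi^\perp$, and put
$X=v-v^*$. Then $e^{tX}$ is unitary, so $(e^{tX}F,e^{t\bar X}G)$ is a flag.
Its associated map is $e^{tX}\varphi$, which has initial velocity $v$.

\section{Proof of the theorem}

Holomorphic and antiholomorphic maps are covered by Proposition
\ref{prop:hol} below. By Proposition \ref{prop:EW}, we may therefore suppose
that $\varphi$ is associated to a dual pair $(F,G)$. Since $[F]$ is not
constant, we may choose the coordinate $z$ so that $[F]$ is an immersion at
$\infty$.

For admissible $\xi=(U,W)$, set
\begin{gather*}
\sigma(\xi)=G\cdot U_z+F'\cdot W,\qquad
\|\sigma(\xi)\|^2=\int\rho\,|\sigma(\xi)|^2,\\
B(\xi)=\int\Bigl\{\frac{|F\times U_\zb|^2}{|F|^4}
+\frac{|G\times W_\zb|^2}{|G|^4}-\rho\,|G\cdot U_\zb|^2\Bigr\}.
\end{gather*}
Thus $\sigma(\xi)\,dz$ is the first variation of $G\cdot F_z\,dz$, and so is
a smooth ${\mathcal O}(n)$-valued form. The quadratic form $B$ is unchanged
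when an admissible polynomial pair is added to $\xi$.

Near $(F,G)$, the dual pairs are the zeros of the map
$$
\Phi:P_k^3\times P_l^3\to P_n\times P_{n-2},\qquad
\Phi(F,G)=\Bigl(F\cdot G,\ F'\cdot G-\frac kn\,(F\cdot G)'\Bigr);
$$
the factor $k/n$ makes the terms in $z^{n-1}$ cancel. Its differential at
$(F,G)$ satisfies
\begin{equation}\label{eq:dPhi}
d\Phi(\eta)=(0,q)\quad\Longleftrightarrow\quad
\eta\ \text{is admissible and}\ \sigma(\eta)=q .
\end{equation}

In Section 5 we establish three facts.

\vspace{3mm}

\noindent{\bf Step 1:} \ The map $\varphi$ associated to any dual pair is
harmonic, and
$$
H_\varphi\bigl(v(\xi),v(\xi)\bigr)=4B(\xi)-4\|\sigma(\xi)\|^2
$$
for all admissible $\xi=(U,W)$. Moreover $B(\xi)\ge0$, with equality only if
$F\times U_\zb=G\times W_\zb=0$.

\vspace{3mm}

\noindent{\bf Step 2:} \ Every vector field along $\varphi$ equals $v(\xi)$
for some admissible $\xi$ with $\sigma(\xi)\in P_{n-2}$.

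\vspace{3mm}

\noindent{\bf Step 3:} \ The differential $d\Phi$ at $(F,G)$ is surjective.

\vspace{3mm}

Granting these, let $v$ be a Jacobi field, and write $v=v(\xi)$ with
$\xi=(U,W)$ as in Step~2. By Step 3 and (\ref{eq:dPhi}), there is an
admissible \emph{polynomial} pair $\eta$ with $\sigma(\eta)=\sigma(\xi)$.
As $v$ is a Jacobi field, the Hessian takes the same value on
$v(\eta-\xi)=v(\eta)-v$ as on $v(\eta)$. By Step 1, these two values are
$4B(\xi)$ and $-4\|\sigma(\xi)\|^2$, so that
$$
B(\xi)+\|\sigma(\xi)\|^2=0 .
$$
Hence $\sigma(\xi)=0$ and $F\times U_\zb=G\times W_\zb=0$.

By Lemma \ref{lem:poly} below, there are smooth functions $\lambda,\mu$ on
$S^2$ such that $\xi_0=\xi-(\lambda F,\mu G)$ is polynomial. The pair
$(\lambda F,\mu G)$ is admissible, and both $v(\cdot)$ and $\sigma$ vanish
on it. Thus $v(\xi_0)=v$ and $d\Phi(\xi_0)=0$.

By Step 3 again and the implicit function theorem, $\xi_0$ is the initial
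velocity of a smooth curve $(F_t,G_t)$ in $\Phi^{-1}(0)$ through $(F,G)$.
For small $t$ these are dual pairs. Then $[\bar F_t\times G_t]$ is a smooth
variation of $\varphi$ with initial velocity $v$, and it consists of
harmonic maps by Step 1. This proves Theorem \ref{thm:main}.

\section{The case of holomorphic maps}

\begin{lem}\label{lem:poly}
Let $F\in P_k^3$ be nowhere zero, $k\ge0$, and let $U\in\Gamma_k^3$ satisfy
$F\times U_\zb=0$. Then $U-\lambda F\in P_k^3$ for some smooth function
$\lambda:S^2\to\C$.
\end{lem}

\begin{pf}
We have $\bar\partial U=\theta F$ for a smooth $(0,1)$-form $\theta$ on
$S^2$. The sphere has no non-zero holomorphic $1$-forms, so (H), applied to
$\bar\theta$ and the trivial bundle, gives $\theta=\bar\partial\lambda$.
Then $U-\lambda F$ is holomorphic.
\end{pf}

\begin{prop}\label{prop:hol}
Theorem \ref{thm:main} holds when $\varphi$ is holomorphic or
antiholomorphic.
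\end{prop}

\begin{pf}
After conjugating if necessary, $\varphi=[F]$ with $F\in P_k^3$ nowhere
zero and $k\ge0$. Any vector field $v$ along $\varphi$ is the initial
velocity of $[F+tU]$ for some $U\in\Gamma_k^3$, and (\ref{eq:Lich}) gives
$$
H_\varphi(v,v)=4\int\frac{|F\times U_\zb|^2}{|F|^4}\,.
$$
If $v$ is a Jacobi field, this vanishes and Lemma \ref{lem:poly} applies.
The maps $[F+t(U-\lambda F)]$ are then holomorphic, hence harmonic, and
have initial velocity $v$.
\end{pf}

\section{Proof of steps 1 to 3}

\noindent{\bf Step 1} \ \emph{The second variation.}

\smallskip

\begin{pf}
Let $(F_t,G_t)$ be a variation through flags of a dual pair, with initial
velocity $\xi=(U,W)$ and associated maps $\varphi_t$. The four quantities
which are squared in (\ref{eq:energy}) vanish at $t=0$, and their
$t$-derivatives there are $F\times U_\zb$, $G\times W_\zb$, $G\cdot U_\zb$
and $\sigma(\xi)$. Therefore
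$$
E(\varphi_t)=\pi n+2t^2\bigl(B(\xi)-\|\sigma(\xi)\|^2\bigr)+O(t^3).
$$
Since every vector field along $\varphi$ is some $v(\xi)$, this shows that
$\varphi$ is harmonic, with the stated Hessian.

Write the integrand of $B(\xi)$ as $b_1+b_2-b_3$, in the order displayed.
Since $\bar G/|G|$ is a unit vector orthogonal to $F$, we have $b_3\le b_1$.
Admissibility gives $G\cdot U_\zb=-F\cdot W_\zb$, so in the same way
$b_3\le b_2$. The integrand is thus at least $\max(b_1,b_2)$, which proves
the assertions about $B$.
\end{pf}

\noindent{\bf Step 2} \ \emph{The choice of $\xi$.}

\smallskip

\begin{pf}
For $w\in\Gamma_n$, consider the admissible pair
$$
\xi_w=\bigl(w\,\bar G/|G|^2,\ -w\,\bar F/|F|^2\bigr).
$$
It has $v(\xi_w)=0$. Writing $\sigma(U,W)=(G\cdot U)_z-G'\cdot U+F'\cdot W$,
we find
\begin{equation}\label{eq:vertical}
\sigma(\xi_w)
=w_z-w\Bigl(\frac{G'\cdot\bar G}{|G|^2}+\frac{F'\cdot\bar F}{|F|^2}\Bigr)
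=\rho^{-1}(\rho w)_z\,.
\end{equation}
In other words, $\sigma(\xi_w)\,dz=\nabla'w$ for the Chern connection of the
metric $\rho$ on ${\mathcal O}(n)$. Now write the given field as $v(\xi)$
for any admissible $\xi$. By (H), there is a $w$ for which
$\sigma(\xi-\xi_w)\,dz$ is holomorphic, and $\xi-\xi_w$ is the required
pair.
\end{pf}

\noindent{\bf Step 3} \ \emph{The surjectivity of $d\Phi$.}

\smallskip

\begin{pf}
The source and target of $d\Phi$ have complex dimensions $3n+6$ and $2n$,
so it is enough to show that
$$
K=\ker d\Phi=\{(U,W)\in P_k^3\times P_l^3:\
G\cdot U+F\cdot W=0,\ \ G\cdot U'+F'\cdot W=0\}
$$
has dimension at most $n+6$. We shall bound the image and the kernel of the
linear map
$$
K\to P_n,\qquad (U,W)\mapsto p=G\cdot U=-F\cdot W .
$$
Note that, on $K$,
\begin{equation}\label{eq:pprime}
p'=G'\cdot U-F'\cdot W .
\end{equation}

By (\ref{eq:triple}), $F\times F'$ is parallel to $G$ and $G\times G'$ to
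$F$. As $F$ and $G$ have no zeros,
$$
F\times F'=\alpha G,\qquad G\times G'=\beta F
$$
for polynomials $\alpha,\beta$, which are non-zero because $[F]$ and $[G]$
are not constant. We have $\deg\beta\le2l-k-2$ and, since $[F]$ is an
immersion at $\infty$, $\deg\alpha=2k-l-2$. Let $c$ be the highest common
factor of $\alpha$ and $\beta$, and $m$ its degree. Then
$2m\le\deg\alpha+\deg\beta\le n-4$.

\smallskip

(a) \emph{The image has dimension at most $n+1-m$.}
The components of $F$ are coprime, so $A\cdot F=1$ for some polynomial
triple $A$. By (\ref{eq:triple}), $F'=(A\cdot F')F-\alpha\,A\times G$. Thus,
modulo $c$, $F'$ is a polynomial multiple of $F$; likewise $G'$ is a
polynomial multiple of $G$. So (\ref{eq:pprime}) gives
\begin{equation}\label{eq:congruence}
p'\equiv\nu p\pmod c
\end{equation}
for a polynomial $\nu$ which does not depend on $(U,W)$.

Let $c_0$ be the product of the distinct linear factors of $c$, and suppose
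that $p=c_0q\ne0$ satisfies (\ref{eq:congruence}). At each root of $c$, the
polynomial $p'-\nu p$ vanishes to order exactly one less than $p$, that is,
to the same order as $q$. Hence $c$ divides $q$, and $\deg q\ge m$. The
image therefore meets $c_0P_{m-1}$ only in $0$. The latter is an
$m$-dimensional subspace of $P_n$, because $2m\le n$, and (a) follows.

\smallskip

(b) \emph{The kernel has dimension at most $m+5$.}
If $p=0$ then, again by (\ref{eq:triple}),
$$
F\times U=aG,\qquad G\times W=bF
$$
for polynomials $a,b$, with $\deg a\le2k-l$. Taking the cross product of
these equations with $G'$ and $F'$ respectively gives $G'\cdot U=-\beta a$
and $F'\cdot W=-\alpha b$. So (\ref{eq:pprime}) becomes
$\beta a=\alpha b$. It follows that $\alpha/c$ divides $a$, and so $a$ lies
in the space $(\alpha/c)P_{m+2}$, of dimension $m+3$. If $a=0$ then $b=0$,
and $(U,W)$ lies in the $2$-dimensional space $\C F\times\C G$. This
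proves (b).

\smallskip

Adding the two bounds, we obtain $\dim K\le n+6$.
\end{pf}

\section{The nullity}

The same count gives the dimension of the space of Jacobi fields, which was
found in \cite{LW2}. Recall that our metric has holomorphic sectional
curvature $4$.

\begin{cor}
Let $\varphi:S^2\to\CP^2$ be harmonic, with energy $\pi n$. Its Jacobi
fields form a space of real dimension $6n+4$ when $\varphi$ is holomorphic
or antiholomorphic, and $2n+8$ in all other cases.
\end{cor}

\begin{pf}
In the first case, Section 4 identifies this space with $P_n^3/\C F$.

In the second, Section 3 shows that $\xi\mapsto v(\xi)$ maps $K$ onto it,
and $\dim_\C K=n+6$ by Step 3. Suppose that $\xi=(U,W)\in K$ has
$v(\xi)=0$. Taking the dot product of $\bar U\times G+\bar F\times W$ with
$\bar F$ and with $G$ shows that $\xi=\xi_w+(\lambda F,\mu G)$, where
$w=G\cdot U\in P_n$. By (\ref{eq:vertical}), $\rho w$ is antiholomorphic on
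$\C$. It tends to $0$ at infinity, so $w=0$. The kernel of
$\xi\mapsto v(\xi)$ on $K$ is therefore $\C F\times\C G$, and the image has
real dimension $2(n+4)$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BM} G.~Ball and J.~Madnick, \emph{The second variation of
$2$-spheres in the $2n$-sphere}, preprint (2026), arXiv:2609.17887.

\bibitem{Br} R.L.~Bryant, \emph{Two exotic holonomies in dimension four,
path geometries, and twistor theory}, Proc. Sympos. Pure Math. {\bf 53}
(1991), 33--88.

\bibitem{Cr} T.A.~Crawford, \emph{The space of harmonic maps from the
$2$-sphere to the complex projective plane}, Canad. Math. Bull. {\bf 40}
(1997), 285--295.

\bibitem{ES} J.~Eells and S.~Salamon, \emph{Twistorial construction of
harmonic maps of surfaces into four-manifolds}, Ann. Scuola Norm. Sup. Pisa
(4) {\bf 12} (1985), 589--640.

\bibitem{EW} J.~Eells and J.C.~Wood, \emph{Harmonic maps from surfaces to
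complex projective spaces}, Adv. in Math. {\bf 49} (1983), 217--263.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic
geometry}, Wiley, New York, 1978.

\bibitem{GW} R.~Gulliver and B.~White, \emph{The rate of convergence of a
harmonic map at a singular point}, Math. Ann. {\bf 283} (1989), 539--549.

\bibitem{LW1} L.~Lemaire and J.C.~Wood, \emph{On the space of harmonic
$2$-spheres in $\CP^2$}, Internat. J. Math. {\bf 7} (1996), 211--225.

\bibitem{LW2} L.~Lemaire and J.C.~Wood, \emph{Jacobi fields along harmonic
$2$-spheres in $\CP^2$ are integrable}, J. London Math. Soc. (2) {\bf 66}
(2002), 468--486; arXiv:math/0104220.

\bibitem{LW3} L.~Lemaire and J.C.~Wood, \emph{Jacobi fields along harmonic
$2$-spheres in $3$- and $4$-spheres are not all integrable}, Tohoku Math. J.
(2) {\bf 61} (2009), 165--204; arXiv:0709.1417.

\bibitem{Li} A.~Lichnerowicz, \emph{Applications harmoniques et
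vari\'et\'es k\"ahl\'eriennes}, Symposia Mathematica {\bf III}, Academic
Press, London, 1970, 341--402.

\bibitem{MU} S.~Montiel and F.~Urbano, \emph{Second variation of
superminimal surfaces into self-dual Einstein four-manifolds}, Trans. Amer.
Math. Soc. {\bf 349} (1997), 2253--2269.

\end{thebibliography}

\end{document}
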